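\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\begin{document}
\title[Functional independence of finite multiple zeta values]
{Functional independence of finite multiple zeta values and the Kaneko--Zagier conjecture for sum formulas}
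\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite multiple zeta value, sum formula, Kaneko--Zagier conjecture}
\subjclass[2020]{Primary 11M32; Secondary 11J72, 39A06}
\begin{abstract}
 We prove that the generating series of finite multiple zeta values
 with a varying first entry are linearly independent over power series
 with rational coefficients.
 In particular, varying any one entry of any index of depth at least two
 gives infinitely many linearly independent values.
 We also prove that every sum formula of bounded depth with polynomial coefficients
 that holds for finite multiple zeta values holds, modulo products,
 for symmetric multiple zeta values,
 and we reduce this direction of the Kaneko--Zagier conjecture
 for such a formula to bounded weight.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite and symmetric multiple zeta values}
An \emph{index} is a possibly empty sequence $\bk=(k_1,\dots,k_n)$ of positive integers.
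Its \emph{weight} is $|\bk|=k_1+\dots+k_n$ and its \emph{depth} is $n$.
Let $\ZZ_k$ be the $\Q$-span of the multiple zeta values
\[
 \zeta(\bk)=\sum_{m_1>\dots>m_n\ge1}m_1^{-k_1}\dotsm m_n^{-k_n}\qquad(k_1\ge2)
\]
of weight $k$, with $\ZZ_0=\Q$.
Kaneko and Zagier~\cite{KZ} introduced two variants of these numbers,
one of which lies in the $\Q$-algebra $\A=\prod_p\F_p/\bigoplus_p\F_p$.

\begin{defn}
 For an odd integer $L\ge3$, let $\langle m\rangle$ denote the residue of $m$ modulo $L$
 of least absolute value, and put
 \[
  \zeta_L(\bk)=\sum_{L>m_1>\dots>m_n>0}
  \langle m_1\rangle^{-k_1}\dotsm\langle m_n\rangle^{-k_n}\in\Q.
 \]
 The \emph{finite} and the \emph{symmetric multiple zeta values} (FMZVs and SMZVs) are
 \[
  \zeta_{\A}(\bk)=(\zeta_p(\bk)\bmod p)_p\in\A,\qquad
  \zeta_{\Sy}(\bk)=\lim_{L\to\infty}\zeta_L(\bk).
 \]
\end{defn}

Let $\HH$ be the $\Q$-vector space with the indices as a basis,
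made into a commutative algebra by the harmonic product.
The following facts are standard; see \cite{Kaneko,KZ}.

\begin{prop}\label{prop:basic}
 \begin{enumerate}
  \item The limit $\zeta_{\Sy}(\bk)$ exists and lies in $\ZZ_{|\bk|}$.
   The maps $\zeta_L$, $\zeta_{\A}$, and $\zeta_{\Sy}$ are ring homomorphisms on $\HH$,
   and reversing $\bk$ multiplies their values by $(-1)^{|\bk|}$.
  \item We have $\zeta_p(k)\equiv0\pmod p$ for $k<p-1$,
   and $\zeta_{\Sy}(k)\in\zeta(2)\ZZ_{k-2}$.
  \item For $k\ge2$, the value $\zeta_{\A}(k-1,1)$ is the class
   of the Bernoulli numbers $B_{p-k}$.
 \end{enumerate}
\end{prop}

The Kaneko--Zagier conjecture states that the FMZVs satisfy the same relations
as the SMZVs do modulo $\zeta(2)$.
To pass from $\A$ to the real side, one has to exclude unexpected relations in $\A$,
and until recently no FMZV of positive weight was known to be non-zero.
Matsusaka~\cite{Matsusaka} showed by a determinant method
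that $B_{p-3}$ and $B_{p-5}$ do not both vanish in $\A$,
and deduced that infinitely many FMZVs with entries in $\{1,2\}$ are non-zero.
Bachmann~\cite{Bachmann} proved that $B_{p-3}\ne0$ in $\A$,
and Ogarko~\cite[Theorem~1]{Ogarko} that the primes with $B_{p-3}\not\equiv0\pmod p$
have positive lower density.
None of these results gives infinitely many non-zero values in a fixed depth.

\subsection{Sum formulas}
Saito and Wakabayashi~\cite{SW} proved that, for $1\le i\le n\le k-1$,
\begin{equation}\label{eq:SW}
 \sum_{\substack{k_1+\dots+k_n=k\\k_i\ge2}}\zeta_{\A}(k_1,\dots,k_n)
 =(-1)^{i-1}\biggl(\binom{k-1}{i-1}+(-1)^n\binom{k-1}{n-i}\biggr)\frac{B_{p-k}}{k},
\end{equation}
and Murahara~\cite{Murahara} obtained the counterpart for SMZVs.
Other formulas of this kind have since been proved on both sides,
one at a time (for example, \cite{HIMS,MS}).
We shall treat them all at once, including those not yet discovered.

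For an index $\bk$ of depth $n$ and $\bv\in\{0,1\}^n$, put
\[
 O_{\bk,\bv}=\sum_{e_1,\dots,e_n\ge0}
 \Biggl(\prod_{i=1}^n\binom{k_i+e_i-1}{e_i}(v_ix)^{e_i}\Biggr)
 (k_1+e_1,\dots,k_n+e_n)\in\HH[[x]].
\]

\begin{defn}
 A \emph{family of base weight at most $w$} is a $\Q$-linear combination of products
 $\prod_jx^{|\bk_j|}O_{\bk_j,\bv_j}$ with $\sum_j|\bk_j|\le w$.
 We write it as $f=\sum_kf_kx^k$, so that $f_k\in\HH$ has weight $k$.
 A \emph{sum formula} is a family such that $\zeta_{\A}(f_k)=0$ for all large $k$.
\end{defn}

Since binomial coefficients span the polynomials, we obtain a family
by summing the indices of weight $k$ and fixed depth
with any coefficient that is polynomial in the entries,
subject to any conditions of the form $k_i=c$ or $k_i\ge c$.
Thus \eqref{eq:SW}, multiplied by $k$, is a sum formula.

We say that \emph{almost all} primes have a property
if the exceptions have natural density zero among the primes.
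Let $\Ab$ be the quotient of $\A$ in which two sequences are identified
when they agree for almost all $p$.
Let $J_k$ be the space of those $u\in\HH$ of weight $k$
for which $\zeta_{\A}(u)=0$ in $\Ab$.
Let $\C\subset\Ab((x))$ be the ring generated by $\Ab$ and $\Q((x))$;
it consists of the series whose coefficients span a finite-dimensional $\Q$-vector space.
A series $F\in\Ab((x))$ is \emph{differentially algebraic over $\C$}
if $P(F,F',\dots,F^{(r)})=0$ for a polynomial $P$ over $\C$ one of whose coefficients is $1$.

\begin{thm}[Main theorem]\label{thm:main}
 \begin{enumerate}
  \item The series $1$ and
   \[
    F_{\bk}=\sum_{n=1}^{\infty}\zeta_{\A}(n,\bk)x^{n-1}\in\Ab[[x]],
   \]
   where $\bk$ runs over all non-empty indices, are linearly independent over $\C$.
  \item Let $f$ be a family of base weight at most $w$.
   Suppose that $f$ is a sum formula or, more generally,
   that $\sum_k\zeta_{\A}(f_k)x^k$ is differentially algebraic over $\C$.
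   Then almost all primes $p$ satisfy
   \begin{equation}\label{eq:uniform}
    \zeta_p(f_k)\equiv0\pmod p\qquad\text{for all $k$ with $w<k<p-1$},
   \end{equation}
   and for every $k>w$ we have
   \begin{equation}\label{eq:transfer}
    \zeta_{\Sy}(f_k)\in\zeta(2)\ZZ_{k-2}+\sum_{0<j<w}\zeta_{\Sy}(J_j)\ZZ_{k-j}.
   \end{equation}
 \end{enumerate}
\end{thm}

\begin{cor}[Transfer of sum formulas]\label{cor:KZ}
 Let $f$ be a sum formula of base weight at most $w$, and let $k>w$.
 Then $\zeta_{\Sy}(f_k)$ vanishes modulo products of multiple zeta values of positive weight.
 It vanishes modulo $\zeta(2)$ if $\zeta_{\Sy}(J_j)$ does for all $j<w$,
 which is the case when $w\le5$.
\end{cor}

\begin{cor}[Non-vanishing]\label{cor:BR}
 \begin{enumerate}
  \item Let $\bk$ and $\bl$ be any indices, not both empty.
   The values $\zeta_{\A}(\bk,n,\bl)$ with $n\ge1$ span an infinite-dimensional
   $\Q$-vector space, even after restriction to any set of primes of positive upper density.
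  \item The series $\sum_{k\ge2}B_{p-k}x^k$ is not differentially algebraic over $\C$.
 \end{enumerate}
\end{cor}

The first part is an analogue, for every index, of the theorem of Ball and Rivoal~\cite{BR};
the second is an analogue of H\"older's theorem on the gamma function.
It follows that the sums \eqref{eq:SW} with fixed $n$ and $i$
span an infinite-dimensional space unless $n=2i-1$, when they vanish.

The theorem does not settle the Kaneko--Zagier conjecture,
nor does it show that $B_{p-k}\ne0$ for any prescribed $k$.
The spaces $J_j$ enter \eqref{eq:transfer} because a single relation,
multiplied by an arbitrary family, is a sum formula.
Families of unbounded depth and coefficients such as $2^{k_1}$ are not covered.

As in Matsusaka's method, we construct a non-zero integer determinant
that is divisible by a high power of every exceptional prime.
Our matrix, however, is built only from truncated harmonic sums and fixed rational power series,
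and no FMZV has to be known.
Its rank drops modulo $p$ because a relation and its derivatives
confine these sums to a variety, depending on $p$, of codimension three.
The counting of monomials resembles that of Bombieri and Pila~\cite{BP},
and the zero estimate is a difference analogue of Shidlovskii's lemma~\cite{Shidlovskii}.

\section{Proof of the main theorem}
For notational brevity, we write $\zeta_{\A}$ also for its composite with $\A\to\Ab$,
and we apply maps on $\HH$ to series coefficientwise.

\subsection{Recurrence relations}
For $\theta\in\{0,\pm1/2\}$, put
\[
 Y^{\theta}_{\bk,\bv}(s)=\sum_{L>m_1+v_1\theta>\dots>m_n+v_n\theta>0}\
 \prod_{i=1}^n(\langle m_i\rangle-v_is)^{-k_i}\in\Q(s),
\]
where the $m_i$ are integers, and abbreviate $Y^{\pm1/2}$ to $Y^{\pm}$.
The Taylor series of $Y^0_{\bk,\bv}$ at $0$ is $\zeta_L(O_{\bk,\bv})$.
The other two sums differ from it by terms in which adjacent variables coincide.
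For example, the identity $1/((m-s)m)=s^{-1}(1/(m-s)-1/m)$ gives
\[
 Y^{+}_{(1,1),(1,0)}=Y^0_{(1,1),(1,0)}+s^{-1}\bigl(Y^0_{(1),(1)}-Y^0_{(1),(0)}\bigr).
\]

Fix $w\ge1$, and give $Y^\theta_{\bk,\bv}$ the weight $|\bk|$.
Let $Y^{\theta}$ be the column vector of all $Y^\theta_{\bk,\bv}$ with $|\bk|\le w$.
We call a square matrix $1+\sum_{j\ge1}M_jt^j$ \emph{graded}
if each $M_j$ is an integer matrix, independent of $L$,
whose entries vanish unless the weight of the row exceeds that of the column by $j$.
The graded matrices form a group.

\begin{lem}\label{lem:ties}
 There are graded matrices $M^{\pm}(t)$ such that $Y^{\pm}(s)=M^{\pm}(1/s)Y^0(s)$.
\end{lem}

\begin{proof}
 Put $m_0=L$, $m_{n+1}=0$, and $v_0=v_{n+1}=0$.
 The sum $Y^+_{\bk,\bv}$ runs over $m_0\ge\dots\ge m_{n+1}$,
 where $m_i=m_{i+1}$ is allowed only if $(v_i,v_{i+1})=(1,0)$;
 for $Y^-_{\bk,\bv}$ the pattern is $(0,1)$.
 The equalities therefore occur in disjoint pairs.
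 Split the sum according to the equalities that hold.
 An equality of $m_i$ with $m_0$ or $m_{n+1}$ contributes the factor $(-s)^{-k_i}$.
 Any other equality contributes $(\langle m\rangle-s)^{-a}\langle m\rangle^{-b}$,
 which is a $\Z$-linear combination of
 $s^{c-a-b}(\langle m\rangle-s)^{-c}$ and $s^{c-a-b}\langle m\rangle^{-c}$
 with $1\le c<a+b$.
\end{proof}

Let $y_L(s)$ be the column vector of all monomials of weight at most $w$
in the $Y^+_{\bk,\bv}$ with $\bk$ non-empty, including the monomial $1$.
Let $\by$ be the vector over $\HH((x))$ obtained in the same way
from $M^+(1/x)(O_{\bk,\bv})_{\bk,\bv}$.
The Laurent series of $y_L$ at $0$ is then $\zeta_L(\by)$.
In a component of $\by$ of weight $a$, the coefficient of $x^i$ has weight $a+i$.
Put $y_{\A}=\zeta_{\A}(\by)$ and $y_{\Sy}=\zeta_{\Sy}(\by)$,
and let $\bar y_p$ be the reduction of $y_p$ modulo $p$.
The components of $(s^p-s)^w\bar y_p(s)$ are polynomials of degree at most $wp$.

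\begin{prop}[Recurrence relations]\label{prop:recurrence}
 There is a graded matrix $A(t)=1+\sum_jA_jt^j$ such that
 \[
  \bar y_p(s)=A(1/s)\bar y_p(s-1),\qquad
  y_L(s)=A(1/s)y_L(s-1)+O(L^{-1+o(1)}).
 \]
 The second relation holds uniformly for complex $s$ with $|s|\le L/4$
 at distance at least $1/2$ from $\Z$.
 Moreover, $y_L(s)=O(\log^wL)$ for all $s$ at distance at least $1/2$ from $\Z$.
\end{prop}

\begin{proof}
 The last bound holds because each summation variable contributes $O(\log L)$.
 Replace $m_i$ by $m_i+v_i$ in $Y^-_{\bk,\bv}(s)$.
 We have $\langle m+1\rangle=\langle m\rangle+1$ unless $m\equiv(L-1)/2\pmod L$,
 in which case the two sides are congruent modulo $L$.
 Hence $Y^-(s)-Y^+(s-1)$ vanishes modulo $p$ when $L=p$,
 and it is $O(L^{-1}\log^wL)$ in the stated range.
 Lemma~\ref{lem:ties} now gives both relations for $Y^+$,
 with the matrix $M^+(M^-)^{-1}$, and we take products of components.
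\end{proof}

For $N\ge0$, define a ring homomorphism $h_N\colon\HH\to\Q[[x]]$ by
\[
 h_N(\bk)=\sum_{N\ge m_1>\dots>m_n\ge1}\ \prod_{i=1}^n(m_i+x)^{-k_i},
\]
and let $H_{\bk}(N)$ be the constant term of $h_N(\bk)$.
Write $A_{\bl}=A_{l_1}\dotsm A_{l_n}$, which is zero if $|\bl|>w$.
Iterating the recurrence gives
\begin{equation}\label{eq:iterate}
 \bar y_p(N+x)=\sum_{\bl}h_N(\bl)A_{\bl}\,\bar y_p(x)\qquad(0\le N<p).
\end{equation}
We denote by $y_{\A}(N+x)$ the vector over $\Ab((x))$ defined by these expansions.
We also write $A(t)^{-1}=1+\sum_jA'_jt^j$.
Each $A_j$ is a polynomial without constant term in the $A'_i$, and conversely.

\begin{lem}\label{lem:lambda}
 For a family $f$ of base weight at most $w$,
 there is a rational row vector $\lambda$, supported on the components of weight $w$,
 with the following properties.
 For all large $p$, we have $x^w\lambda\bar y_p(x)\equiv\zeta_p(f)$ modulo $(p,x^{p-1})$.
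 For all $k$, the coefficient of $x^k$ in $x^w\lambda y_{\Sy}$
 is congruent to $\zeta_{\Sy}(f_k)$ modulo $\zeta(2)\ZZ_{k-2}$.
\end{lem}

\begin{proof}
 Inverting $M^+(1/x)$, we write $x^{-w}f$ as a homogeneous polynomial of weight $w$
 in the components of $\by$ and in $1/x$, which is given weight $1$.
 The component corresponding to $Y^+_{(1),(1)}$ is $-1/x+\sum_{n\ge1}(n)x^{n-1}$.
 Replacing $1/x$ by the negative of this component defines $\lambda\by$.
 Up to a denominator independent of $k$, the coefficient of $x^k$ in $x^w\lambda\by-f$
 is a $\Z$-linear combination of harmonic products $(n)\cdot\bl$ of weight $k$.
 Now apply Proposition~\ref{prop:basic} (1) and (2).
\end{proof}

\subsection{The harmonic algebra}
Define linear maps by
\[
 \delta(\bk)=-\sum_{i=1}^nk_i\,(k_1,\dots,k_i+1,\dots,k_n),\qquad
 \tau_t(\bk)=\bk+t^{-k_1}(k_2,\dots,k_n),
\]
with $\tau_t(1)=1$.
The recursive definition of the harmonic product shows that $\tau_t$ is a ring automorphism
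over any ring of scalars in which $t$ is invertible.
We have
\[
 \frac{d}{dx}h_N(u)=h_N(\delta u),\qquad h_N(u)=h_{N-1}(\tau_{N+x}u)\qquad(u\in\HH).
\]

\begin{lem}\label{lem:generators}
 The map $\delta$ is a derivation, and $\HH$ is the polynomial algebra
 on a set $\G$ of homogeneous elements that $\delta$ maps injectively into itself.
\end{lem}

\begin{proof}
 Hoffman's exponential~\cite{Hoffman} is a weight-preserving isomorphism
 onto $\HH$ from the shuffle algebra on the letters $1,2,\dots$,
 which is a polynomial algebra.
 It sends a word to a combination of the words obtained by adding adjacent letters,
 with coefficients depending only on the positions added.
 It therefore commutes with $\delta$, and we may work in the shuffle algebra.

 There every linear map on the letters extends to a derivation.
 This applies to $\delta$, and to the map $\delta^*$
 with $\delta^*(k+1)=-(k)$ and $\delta^*$ zero on the letter $1$.
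 On words of depth $n$ we have $\delta^*\delta-\delta\delta^*=n$.
 Suppose that $q\ne0$ is an element of depth $n\ge1$ in the quotient by products
 and that $\delta q=0$.
 If $i$ is the least integer with $\delta^{*i}q=0$, then
 $0=\delta\delta^{*i}q=-in\,\delta^{*(i-1)}q$, a contradiction.
 Hence $\delta$ is injective modulo products in positive weight.
 By induction on $k$, we can choose the generators of weight $k+1$
 so as to include the images of those of weight $k$.
\end{proof}

Let $T$ be a finite-dimensional subspace of $\Q[[x]]$.
On $\Q(s)\otimes T\otimes\HH$, define
\[
 \sigma(a(s)\otimes\xi\otimes u)=a(s+1)\,\xi\,\tau_{s+1}(u),\qquad
 h_N(a(s)\otimes\xi\otimes u)=a(N+x)\xi(x)h_N(u),
\]
so that $h_N\sigma=h_{N+1}$.
The first two parts of the next lemma are well known; compare~\cite{BouillotH}.

\begin{lem}[Zero estimate]\label{lem:zero}
 \begin{enumerate}
  \item Every non-zero $\Q(s)$-subspace $V$ with $\sigma V\subset V$
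   contains a non-zero element of $T$.
  \item The sequences $(H_{\bk}(N))_{N\ge0}$ are linearly independent over $\Q$,
   and hence over $\Ab$.
  \item Let $W\subset\HH$ be a finite-dimensional subspace stable under the maps $\tau_t$.
   Suppose that $\dim T\dim W\le\nu$
   and that no non-zero element of $T$ is divisible by $x^{\nu}$.
   If $\kappa$ is large, then no non-zero $E\in\Q[s]\otimes T\otimes W$
   of degree less than $\kappa$ in $s$
   satisfies $h_N(E)\equiv0\pmod{x^{3\nu}}$ for all $0\le N<\kappa$.
 \end{enumerate}
\end{lem}

\begin{proof}
 (1) Use the basis $\xi_i\otimes\bk$, where $(\xi_i)$ is a basis of $T$.
 Among the non-zero elements of $V$ of least depth $n$,
 choose $v$ with the fewest non-zero coordinates of depth $n$,
 and scale one of these to be $1$.
 By minimality, $\sigma v-v=0$.
 Thus the coordinates $c_{i,\bk}$ of depth $n$ are constants.
 If $n\ge1$, then the coordinate $a(s)$ of $\xi_i\otimes\bl$,
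 where $\bl$ has depth $n-1$, satisfies
 \[
  a(s+1)-a(s)=-\sum_kc_{i,(k,\bl)}(s+1)^{-k}.
 \]
 The left-hand side has either no finite pole or at least two.
 Hence all the $c_{i,\bk}$ vanish, which is absurd. Therefore $n=0$ and $v\in T$.

 (2) The elements $\sum a_{\bk}(s)\bk$ with $\sum a_{\bk}(N)H_{\bk}(N)=0$ for all large $N$
 form a $\sigma$-stable subspace that does not contain $1$. Apply (1) with $T=\Q$.

 (3) Suppose that $E$ is such an element.
 The span of all $\sigma^iE$ has a basis $E,\dots,\sigma^{r-1}E$ with $r\le\nu$,
 and it contains a non-zero $\xi\in T$.
 There is a non-zero polynomial $q$, independent of $\kappa$ and $E$,
 such that the coordinates of $q\sigma^iE$ for $i<\nu$
 are polynomials of degree at most $\kappa+\deg q$.
 Cramer's rule gives
 \[
  \Delta(s)\xi=\sum_{i<r}a_i(s)q(s)\sigma^iE,
 \]
 where $a_i,\Delta\in\Q[s]$, $\Delta\ne0$, and $\deg\Delta\le\nu(\kappa+\deg q)$.
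 Applying $h_N$, we see that $\Delta$ vanishes to order at least $2\nu$
 at $N=0,\dots,\kappa-\nu$.
 This is impossible for large $\kappa$.
\end{proof}

\subsection{The determinant}
Fix a finite set $X\subset\Q[[x]]$.
An \emph{expression} at a prime $p$ is a polynomial $R$ over $\F_p$
in $s$, the elements of $X$, and the elements of $\G$, all regarded as indeterminates.
It has \emph{size at most $c$} if its degree in $s$ is at most $cp$,
its total degree in $X$ is at most $c$, and its weight in $\G$ is at most $c$.
For $0\le N<p$, let $R_N$ be the polynomial in $\G$ over $\F_p[x]/(x^{\mu})$
obtained by putting $s=N+x$ and reading the elements of $X$ as series.
We write $h_N(R)=h_N(R_N)$.
For given $c$ and $\mu$, these reductions, and those of $\tau_{N+x}$ for $0<N<p$,
make sense for all but finitely many $p$; the remaining primes will be ignored.

\begin{prop}\label{prop:determinant}
 Fix $g\in\G$ and integers $c,\mu_0\ge1$.
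 Let $\mathcal{E}(\mu)$ be the set of primes $p$ at which there is an expression $R$
 of size at most $c$, involving no generator of larger weight than $g$, such that
 \[
  h_N(R)\equiv0\pmod{x^{\mu}},\qquad
  h_N(\partial R/\partial g)\not\equiv0\pmod{x^{\mu_0}}\qquad(0\le N<p).
 \]
 Then the upper density of $\mathcal{E}(\mu)$ tends to $0$ as $\mu\to\infty$.
\end{prop}

\begin{proof}
 Let $k$ be the weight of $g$, and let $d$ be the number of generators of weight at most $k+3$;
 only these will be used.
 Let $W_D$ be the span of their monomials of weight at most $D$.
 It is stable under $\tau_t$, and $\dim W_D\asymp D^d$.
 Implied constants in this proof depend only on $X$, $g$, $c$, and $\mu_0$.

 \emph{Step 1: elimination.}
 Put $S=\partial R/\partial g$ and $g_j=\delta^jg\in\G$.
 Enlarge $X$ by the first three derivatives of its elements.
 Form $\delta^jR$ for $j=1,2,3$ by the Leibniz rule,
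 with $\delta s=1$ and $\delta\xi=\xi'$.
 Then $h_N(\delta^jR)\equiv0\pmod{x^{\mu-3}}$.
 By induction on $j$,
 \[
  \delta^jR=\sum_{g'}\frac{\partial R}{\partial g'}\,\delta^jg'
  +(\text{an expression in generators of weight less than $k+j$}),
 \]
 where $g'$ runs over the generators of weight $k$.
 Thus $\delta^jR-Sg_j$ does not involve $g_j,\dots,g_3$.
 By successive substitution, there is a constant $a$ such that, modulo the ideal
 $(\delta R,\delta^2R,\delta^3R)$, each $S^ag_j$ is congruent
 to an expression of bounded size not involving $g_1,g_2,g_3$.

 Consequently there is an integer $C\ge4$, independent of $p$ and $D$,
 with the following property.
 If an expression $E$ in our $d$ generators has size at most $D$,
 then $S^{aD}E$ is congruent modulo that ideal
 to an expression of size at most $CD$ in the other $d-3$ generators.

 \emph{Step 2: choice of parameters.}
 Put $b=d+|X|+1$.
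 Let $\eta(D)$ be the dimension of the subspace of $\Q[x]/(x^{D^b})$
 spanned by the products of at most $D$ elements of $X$.
 Since $1\le\eta(D)\le(D+1)^{|X|}$, there are arbitrarily large $D$ with
 \[
  \eta(CD)\le2C^{|X|}\eta(D).
 \]
 Fix a large such $D$, and put $\nu=D^b$ and $\mu=4\nu$.
 Let $T$ be spanned by $\eta(D)$ of these products that are independent modulo $x^{\nu}$.
 Put $\rho=\eta(D)\dim W_D$. Then
 \[
  \rho\le\nu,\qquad 3\nu+aD\mu_0\le\mu-3,\qquad\mu\le(CD)^b.
 \]
 From now on, $\kappa$ is any integer that is large enough in terms of $D$.

 \emph{Step 3: the matrix.}
 Consider the $\kappa\rho$ elements $E=\binom{s}{i}\xi\omega$,
 where $0\le i<\kappa$, $\xi$ is one of the chosen products,
 and $\omega$ is a monomial in $W_D$.
 Let $\mathcal{M}$ be the rational matrix whose column $E$ lists the coefficients of
 \[
  u_N(x)h_N(E)\bmod x^{3\nu}\quad(0\le N<\kappa),\qquad
  u_N(x)=\prod_{n=1}^N\Bigl(1+\frac xn\Bigr)^D.
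 \]
 By Lemma~\ref{lem:zero} (3), its rank is $\kappa\rho$.

 To bound the entries, note that
 \[
  \binom{N+x}{i}=\sum_l\binom{N}{i-l}\binom xl,\qquad
  \binom xl=\pm\frac xl\prod_{n=1}^{l-1}\Bigl(1-\frac xn\Bigr)\quad(l\ge1).
 \]
 Also, for $|\bk|\le D$, the polynomial $u_Nh_N(\bk)$ is a sum of at most $\kappa^D$ terms
 $\prod_{n\le N}n^{-e_n}(1+x/n)^{D-e_n}$ with $e_n\ge0$ and $\sum e_n\le D$.
 Taking absolute values of the coefficients and putting $x=1$
 shows that the entries of $\mathcal{M}$ are at most $3^{\kappa}$ in absolute value.
 Up to a common denominator independent of $\kappa$, they are $\Z$-linear combinations
 of numbers $\prod_{n\le\kappa}n^{-e'_n}$ with $0\le e'_n\le D+1$ and $\sum e'_n\le4\nu$.
 The denominators of these numbers divide
 \[
  Q=\gcd\bigl(\kappa!^{D+1},\operatorname{lcm}(1,\dots,\kappa)^{4\nu}\bigr).
 \]
 The estimates of Chebyshev and Mertens give
 \[
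  \log Q\le4\nu\sum_{\ell\le\kappa/\nu}\log\kappa
  +(D+1)\kappa\sum_{\kappa/\nu<\ell\le\kappa}\frac{\log\ell}{\ell-1}
  \ll\kappa D\log D,
 \]
 where $\ell$ runs over primes.
 After clearing denominators, a non-zero minor of order $\kappa\rho$
 is therefore an integer $\Delta$ with
 \begin{equation}\label{eq:height}
  \log|\Delta|\ll\kappa\rho\cdot\kappa D\log D.
 \end{equation}

 \emph{Step 4: the rank modulo $p$.}
 Let $p\in\mathcal{E}(\mu)$ with $p>\kappa$,
 and let $E$ range over the $\F_p$-span of the elements in Step~3.
 Since $h_N(S)$ has order less than $\mu_0$,
 the congruence $h_N(S^{aD}E)\equiv0\pmod{x^{\mu-3}}$ implies $h_N(E)\equiv0\pmod{x^{3\nu}}$.
 Hence the rank of $\mathcal{M}$ modulo $p$ is at most that of the map
 \[
  E\mapsto\bigl(h_N(S^{aD}E)\bmod x^{\mu-3}\bigr)_{0\le N<\kappa}.
 \]
 By Step~1, we may replace $S^{aD}E$ by an expression of size at most $CD$ in $d-3$ generators.
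 Such expressions involve $O(Dp)$ powers of $s$ and $O(D^{d-3})$ monomials in the generators,
 and their monomials in $X$ span a space of dimension at most $\eta(CD)$ modulo $(p,x^{\mu-3})$.
 The rank is thus
 \[
  \ll Dp\cdot D^{d-3}\eta(CD)\ll p\rho/D^2.
 \]

 There is consequently a constant $\gamma>0$, independent of $D$ and $\kappa$,
 such that the rank is at most $\kappa\rho/2$ whenever $p\le\gamma D^2\kappa$.
 For such $p$, the $p$-adic valuation of $\Delta$ is at least $\kappa\rho/2$.
 Comparing with \eqref{eq:height} and adding the primes up to $\kappa$, we obtain
 \[
  \sum_{p\in\mathcal{E}(\mu),\ p\le\gamma D^2\kappa}\log p\ll\kappa D\log D
 \]
 for all large $\kappa$.
 The upper density of $\mathcal{E}(\mu)$ is therefore $O((\log D)/D)$.
 Since $D$ can be arbitrarily large and the sets $\mathcal{E}(\mu)$ decrease
 up to finite sets, the proposition follows.
\end{proof}

\subsection{Propagation of relations}
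We call an expression $R$ \emph{flat modulo $x^\mu$}
if $\tau_{N+x}R_N\equiv R_{N-1}\pmod{x^\mu}$ for $0<N<p$.
In this case $h_N(R)\equiv h_0(R)\pmod{x^\mu}$ for all $N<p$.

\begin{lem}\label{lem:flat}
 Fix $X$, $c$, $\mu_0$, and a finite set $\Omega$ of monomials in $\G$.
 Let $\mathcal{B}_{\Omega}(\mu_0,\mu)$ be the set of primes at which there is an expression $R$
 of size at most $c$, with all its monomials in $\G$ belonging to $\Omega$,
 that is flat modulo $x^{\mu}$ and satisfies
 \[
  h_0(R)\equiv0\pmod{x^{\mu}},\qquad R_0\not\equiv0\pmod{x^{\mu_0}}.
 \]
 Then the upper density of $\mathcal{B}_{\Omega}(\mu_0,\mu)$ tends to $0$ as $\mu\to\infty$.
\end{lem}

\begin{proof}
 We use induction on the sum of the degrees of the monomials in $\Omega$,
 for all $\mu_0$ at once.
 If $\Omega\subset\{1\}$, then $R_0=h_0(R)$ and the set is empty for $\mu\ge\mu_0$.
 Otherwise let $g$ be a generator of largest weight occurring in $\Omega$, and put
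 \[
  \Omega'=\{\omega/g:\omega\in\Omega,\ g\mid\omega\},\qquad
  \Omega''=\{\omega\in\Omega:g\nmid\omega\}.
 \]
 For every generator $g'$, the difference $\tau_tg'-g'$
 involves only generators of smaller weight than $g'$.
 Hence $\partial/\partial g$ commutes with $\tau_t$
 on polynomials in the generators of weight at most that of $g$,
 and $S=\partial R/\partial g$ is flat whenever $R$ is.

 Let $\varepsilon>0$.
 By induction, choose $\mu_1\ge\mu_0$ and then $\mu_2\ge\mu_1$ such that
 $\mathcal{B}_{\Omega''}(\mu_0,\mu_1)$ and $\mathcal{B}_{\Omega'}(\mu_1,\mu_2)$
 have upper density less than $\varepsilon$.
 By Proposition~\ref{prop:determinant}, with $\mu_2$ in place of $\mu_0$,
 the same holds for $\mathcal{E}(\mu)$ if $\mu\ge\mu_2$ is large.

 Take a large prime $p$ outside these three sets,
 and let $R$ be flat modulo $x^\mu$ with $h_0(R)\equiv0\pmod{x^\mu}$.
 As $p\notin\mathcal{E}(\mu)$ and $S$ is flat, we have $h_0(S)\equiv0\pmod{x^{\mu_2}}$.
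 It follows that $S_0\equiv0\pmod{x^{\mu_1}}$,
 and then by flatness that $S_N\equiv0\pmod{x^{\mu_1}}$ for all $N<p$.
 Thus $R_N\equiv R''_N\pmod{x^{\mu_1}}$, where $R''$ is the part of $R$ not involving $g$.
 So $R''$ is flat and has $h_0(R'')\equiv0$ modulo $x^{\mu_1}$,
 which gives $R_0\equiv R''_0\equiv0\pmod{x^{\mu_0}}$.
 The upper density of $\mathcal{B}_{\Omega}(\mu_0,\mu)$ is therefore less than $3\varepsilon$.
\end{proof}

\begin{prop}[Propagation]\label{prop:propagation}
 Let $\phi$ be a row vector over $\C$ with $\phi\,y_{\A}=0$.
 Then $\phi A_{\bl}\,y_{\A}=0$ for every index $\bl$, and hence
 \[
  \phi(x)\,y_{\A}(N+x)=0\qquad\text{for all }N\ge0.
 \]
\end{prop}

\begin{proof}
 After multiplying by a power of $x$, write $\phi=\sum_{\xi\in X}a_{\xi}\xi$,
 where $X\subset\Q[[x]]$ is finite and the $a_\xi$ are row vectors over $\Ab$.
 Choose representatives $(a_{\xi,p})_p$ and put $\phi_p=\sum_\xi a_{\xi,p}\xi$.
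 Writing each index as a polynomial in $\G$, consider the expression
 \[
  R=\sum_{\bl=(l_1,\dots,l_n)}
  \bigl(\phi_pA'_{l_n}\dotsm A'_{l_1}(s^p-s)^w\bar y_p(s)\bigr)\,\bl.
 \]
 Its size is at most $w$.
 The coefficient of $\bl$ in $\tau_sR$ is
 \[
  \phi_pA'_{l_n}\dotsm A'_{l_1}A(1/s)^{-1}(s^p-s)^w\bar y_p(s)
  =\phi_pA'_{l_n}\dotsm A'_{l_1}(s^p-s)^w\bar y_p(s-1).
 \]
 Since $s^p-s$ is invariant under $s\mapsto s-1$, the expression $R$ is flat.
 For each $\mu$, the hypothesis gives $h_0(R)\equiv0\pmod{x^{\mu}}$ for almost all $p$.
 By Lemma~\ref{lem:flat}, for each $\mu_0$ we have $R_0\equiv0\pmod{x^{\mu_0}}$
 for almost all $p$.
 This means that $\phi A'_{l_n}\dotsm A'_{l_1}y_{\A}=0$ for all $\bl$,
 which proves the first assertion.
 The second follows from \eqref{eq:iterate}.
\end{proof}

\subsection{Independence of the generating series}
\begin{prop}\label{prop:independence}
 Theorem~\ref{thm:main} (1) holds.
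\end{prop}

\begin{proof}
 Put $F_{\varnothing}=0$. For $a\ge0$ and any index $\bj$, we have
 \begin{equation}\label{eq:shift}
  \sum_{m=1}^{p-1}\frac{m^{-a}H_{\bj}(m-1)}{m-x}
  =\sum_{n\ge1}\zeta_{\A}(n+a,\bj)x^{n-1}\in x^{-a}F_{\bj}+\C.
 \end{equation}
 For non-empty $\bk$, the function
 \[
  G_{\bk}(s)=\sum_{m=1}^{p-1}\frac{H_{\bk}(m)}{m-s}
 \]
 is the reduction of $Y^+_{(1,\bk),(1,0,\dots,0)}$,
 and so is a component of $\bar y_p$ if $w>|\bk|$.
 By \eqref{eq:shift}, we have $G_{\bk}(x)\in F_{\bk}+x^{-k_1}F_{(k_2,\dots,k_n)}+\C$.
 It thus suffices to prove the independence of $1$ and the $G_{\bk}(x)$.

 Suppose that $c+\sum c_{\bk}G_{\bk}(x)=0$ with $c,c_{\bk}\in\C$
 and the $c_{\bk}$ not all zero.
 Proposition~\ref{prop:propagation} gives
 \[
  \sum_{\bk}c_{\bk}\bigl(G_{\bk}(N+x)-G_{\bk}(x)\bigr)=0\qquad(N\ge0).
 \]
 The difference in parentheses is $-H_{\bk}(N)/x$ plus a power series.
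 Let $x^e$ be the lowest power occurring in any $c_{\bk}$,
 and let $\gamma_{\bk}$ be its coefficient in $c_{\bk}$.
 The coefficient of $x^{e-1}$ yields $\sum\gamma_{\bk}H_{\bk}(N)=0$ for all $N$,
 contrary to Lemma~\ref{lem:zero} (2).
\end{proof}

For the rest of the proof of the main theorem, let $f$ be as in Theorem~\ref{thm:main} (2),
and let $\lambda$ be as in Lemma~\ref{lem:lambda}.

\begin{lem}\label{lem:invariant}
 We have $\lambda A_{\bl}\,y_{\A}=0$ for every non-empty index $\bl$.
\end{lem}

\begin{proof}
 Let $P$ be the differential equation satisfied by $\zeta_{\A}(f)=x^w\lambda y_{\A}$.
 The derivative of $Y^+_{\bk,\bv}$ is a $\Z$-linear combination of functions of the same kind.
 Every monomial in $\lambda\bar y_p(s)$ and its derivatives
 is therefore a fixed rational combination of the components of the vector
 that corresponds to $\bar y_p$ for a larger $w$.
 Proposition~\ref{prop:propagation}, applied to that vector,
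 shows that $x^w\lambda y_{\A}(N+x)$ satisfies $P$ for every $N\ge0$.

 Put
 \[
  U=\sum_{\bl}(x^w\lambda A_{\bl}\,y_{\A})\,\bl\in\Ab((x))\otimes\HH,
 \]
 and let $\delta$ act on $\Ab((x))$ as $d/dx$.
 By \eqref{eq:iterate}, every $h_N$ annihilates $P(U,\delta U,\dots,\delta^rU)$.
 Applying Lemma~\ref{lem:zero} (2) to the lowest power of $x$ in this element
 shows that it is zero.

 Let $K$ be the residue field of $\Ab$ at a prime ideal.
 Suppose that the image of $U$ in $K((x))[\G]$ is not constant,
 and let $g$ be a generator of largest weight occurring in it.
 Then $\delta^jg$ occurs in $\delta^jU$ but not in $U,\dots,\delta^{j-1}U$.
 Hence $U,\dots,\delta^rU$ are algebraically independent over $K((x))$,
 although $P$ remains non-zero over $K((x))$.
 This contradiction shows that $U$ is constant over every $K$.
 As $\Ab$ is reduced, the lemma follows.
\end{proof}

\begin{prop}\label{prop:uniform}
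 Almost all primes satisfy \eqref{eq:uniform}.
\end{prop}

\begin{proof}
 By Lemma~\ref{lem:invariant}, for almost all $p$ the finitely many series
 $\lambda A_{\bl}\,\bar y_p(x)$ with $\bl\ne\varnothing$ lie in $x\F_p[[x]]$.
 By \eqref{eq:iterate}, each $\lambda A_j\bar y_p(s)$ then vanishes at every point of $\F_p$.
 It has no other poles, not even at infinity, and so it is zero.
 The recurrence now gives $\lambda\bar y_p(s)=\lambda\bar y_p(s-1)$.
 Hence $(s^p-s)^w\lambda\bar y_p(s)$ is a polynomial of degree at most $w$ in $s^p-s$,
 and $x^w\lambda\bar y_p(x)$ is congruent modulo $x^{p-1}$
 to a polynomial of degree at most $w$.
 We conclude by Lemma~\ref{lem:lambda}.
\end{proof}

\subsection{Computation of $\zeta_{\Sy}(f_k)$}
We recover the Taylor coefficients of $\lambda y_L$ from its poles.
This is in the spirit of Bouillot's reduction of multitangent functions~\cite{BouillotM},
which Hirose~\cite{Hirose} has related to SMZVs.

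\begin{prop}\label{prop:transfer}
 The relation \eqref{eq:transfer} holds for every $k>w$.
\end{prop}

\begin{proof}
 Put $j=k-w\ge1$. For $N\ge1$, define
 \begin{align*}
  T_N(x)&=A\Bigl(\frac1{x+N}\Bigr)\dotsm A\Bigl(\frac1{x+1}\Bigr)
  =\sum_{\bl}h_N(\bl)(x)A_{\bl},\\
  T_{-N}(x)&=A\Bigl(\frac1{x-N+1}\Bigr)^{-1}\dotsm A\Bigl(\frac1x\Bigr)^{-1}
  =\sum_{\bl}\sum_{b\ge0}(-1)^{|\bl|}h_{N-1}(\bl)(-x)\,x^{-b}A'_{\bl}A'_b,
 \end{align*}
 where $A'_{\bl}=A'_{l_1}\dotsm A'_{l_n}$ and $A'_0=1$.

 The rational function $\lambda y_L$ is bounded at infinity and has poles only at integers.
 Writing $[x^j]$ for the coefficient of $x^j$, we find from the residue theorem that
 \[
  [x^j]\lambda y_L(x)=-\sum_{N\ne0}\frac1{2\pi\sqrt{-1}}
  \oint_{|x|=1/2}\frac{\lambda y_L(N+x)}{(N+x)^{j+1}}\,dx.
 \]
 By Proposition~\ref{prop:recurrence}, the terms with $|N|>\sqrt L$ contribute $o(1)$.
 Since $A$ is graded, the partial products of $T_N(x)$ are $O(\log^wL)$
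 for $|N|\le\sqrt L$ and $|x|=1/2$.
 Iterating the approximate recurrence therefore gives
 $y_L(N+x)=T_N(x)y_L(x)+O(L^{-1/3})$ in this range.
 The residue of $\lambda T_N(x)y_L(x)(N+x)^{-j-1}$ at $0$ is a linear combination
 of a fixed finite set of Laurent coefficients of $y_L$,
 with multipliers that are $O(|N|^{-3/2})$ and independent of $L$.
 Letting $L\to\infty$, we obtain
 \[
  [x^j]\lambda y_{\Sy}=-\sum_{N\ne0}\operatorname*{Res}_{x=0}
  \frac{\lambda T_N(x)y_{\Sy}(x)}{(N+x)^{j+1}}.
 \]

 Now insert the expansions of $T_{\pm N}$.
 The identity matrix contributes rational multiples of
 $([x^{-i}]\lambda y_{\Sy})\sum_{N\ne0}N^{-i-j}$ with $i\ge1$,
 and these lie in $\zeta(2)\ZZ_{k-2}$.

 Every other term involves one of the series $\lambda A_{\bl}\by$ with $\bl\ne\varnothing$,
 or $x^{-b}\lambda A'_{\bl}A'_b\by$ with $(\bl,b)\ne(\varnothing,0)$.
 Only its coefficients of $x^{-i}$ with $i\ge1$ enter the residue.
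 Such a coefficient $u\in\HH$ has weight $e=w-|\bl|-i<w$,
 and $u\in J_e$ by Lemma~\ref{lem:invariant}.
 In the residue at $\pm N$, the number $\zeta_{\Sy}(u)$ is multiplied by
 a rational linear combination, independent of $N$, of terms
 \[
  N^{-a}H_{\bj}(N-1),\qquad a\ge2,\quad a+|\bj|=|\bl|+i+j=k-e.
 \]
 Their sums over $N\ge1$ lie in $\ZZ_{k-e}$.
 Since $J_0=0$, Lemma~\ref{lem:lambda} gives \eqref{eq:transfer}.
\end{proof}

Propositions~\ref{prop:independence}, \ref{prop:uniform}, and \ref{prop:transfer}
together establish Theorem~\ref{thm:main}.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:KZ}]
 In view of \eqref{eq:transfer}, only the assertion for $w\le5$ needs proof.
 We have $\ZZ_1=0$, $\ZZ_2=\Q\zeta(2)$, and $\ZZ_4=\Q\zeta(2)^2$.
 In weight $3$, reversal shows that both $\zeta_{\A}$ and $\zeta_{\Sy}$
 annihilate $(3)$, $(1,1,1)$, and $(2,1)+(1,2)$.
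 These elements span $J_3$,
 because $\zeta_{\A}(2,1)=B_{p-3}$ is non-zero in $\Ab$ by Ogarko's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BR}]
 (1) Let $\bk=(k_1,\dots,k_r)$. Inclusion and exclusion give, modulo $p$,
 \[
  \sum_{p>m_1>\dots>m_r>m}\ \prod_{i=1}^rm_i^{-k_i}
  \equiv\sum_{j=0}^r(-1)^{r-j}\zeta_p(k_1,\dots,k_j)
  \sum_{1\le m_{j+1}\le\dots\le m_r\le m}\ \prod_{i>j}m_i^{-k_i}.
 \]
 Multiply by $H_{\bl}(m-1)$ and expand into terms $m^{-a}H_{\bj}(m-1)$.
 The terms of largest depth have $a=0$, and their coefficients are non-zero integers:
 they are $(-1)^r$ times the shuffles of $(k_r,\dots,k_1)$ with $\bl$.
 Dividing by $m-x$, summing over $m$, and using \eqref{eq:shift}, we obtain
 \[
  \sum_{n\ge1}\zeta_{\A}(\bk,n,\bl)x^{n-1}=c+\sum_{\bj\ne\varnothing}c_{\bj}F_{\bj},
 \]
 where $c,c_{\bj}\in\C$ and some $c_{\bj}$ is a non-zero integer.
 The indicator of a set of primes of positive upper density is non-zero in $\Ab$.
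 By Theorem~\ref{thm:main} (1), its product with this series does not lie in $\C$.

 (2) The series is $x^2F_{(1)}$, the image of the family $x^2O_{(1,1),(1,0)}$.
 If it were differentially algebraic over $\C$,
 then it would be a polynomial over $\Ab$ by \eqref{eq:uniform},
 contrary to Theorem~\ref{thm:main} (1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bachmann} H.~Bachmann,
 \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes},
 arXiv:2612.09531.
\bibitem{BR} K.~Ball and T.~Rivoal,
 \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs},
 Invent. Math. \textbf{146} (2001), 193--207.
\bibitem{BP} E.~Bombieri and J.~Pila,
 \emph{The number of integral points on arcs and ovals},
 Duke Math. J. \textbf{59} (1989), 337--357.
\bibitem{BouillotH} O.~Bouillot,
 \emph{The algebra of Hurwitz multizeta functions}, arXiv:1404.0997.
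\bibitem{BouillotM} O.~Bouillot,
 \emph{The algebra of multitangent functions}, arXiv:1404.0992.
\bibitem{Hirose} M.~Hirose,
 \emph{Multitangent functions and symmetric multiple zeta values}, arXiv:2402.13902.
\bibitem{HIMS} M.~Hirose, K.~Imatomi, H.~Murahara, and S.~Saito,
 \emph{Ohno type relations for classical and finite multiple zeta-star values},
 arXiv:1806.09299.
\bibitem{Hoffman} M.~E.~Hoffman,
 \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.
\bibitem{Kaneko} M.~Kaneko,
 \emph{An introduction to classical and finite multiple zeta values},
 Publ. Math. Besan\c{c}on (2019), no.~1, 103--129.
\bibitem{KZ} M.~Kaneko and D.~Zagier,
 \emph{Finite multiple zeta values},
 to appear in the Proceedings of the 17th MSJ-SI.
\bibitem{Matsusaka} T.~Matsusaka,
 \emph{One of the numbers $Z_{\A}(3)$ and $Z_{\A}(5)$ is non-zero}, arXiv:2611.36287.
\bibitem{Murahara} H.~Murahara,
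 \emph{A note on finite real multiple zeta values},
 Kyushu J. Math. \textbf{70} (2016), 197--204.
\bibitem{MS} H.~Murahara and S.~Saito,
 \emph{Restricted sum formula for finite and symmetric multiple zeta values},
 arXiv:1801.02772.
\bibitem{Ogarko} V.~Ogarko,
 \emph{More than one quarter of primes are non-Wolstenholme}, arXiv:2612.34727.
\bibitem{SW} S.~Saito and N.~Wakabayashi,
 \emph{Sum formula for finite multiple zeta values},
 J. Math. Soc. Japan \textbf{67} (2015), 1069--1076.
\bibitem{Shidlovskii} A.~B.~Shidlovskii,
 \emph{Transcendental numbers}, de Gruyter, Berlin, 1989.
\end{thebibliography}
\end{document}
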